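\pdfoutput=1
\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in,includehead,includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{noitemsep,topsep=3pt,leftmargin=*}

\newtheorem{thmmain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\def\setN{\mathbb{N}}

\title{Acyclic colorings, boxicity, and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esperet and Joret proved in 2013 that graphs with an acyclic $k$-coloring have boxicity at most $k(k-1)$.
Since then, linear bounds have been obtained in terms of stronger coloring parameters, but the order of growth in terms of $k$ has remained undetermined.
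We prove that it is quadratic, both for boxicity and for the dimension of posets of height two.
We also show that the quadratic growth disappears inside a three-dimensional poset: if its height is two and its cover graph contains no $K_{t,t}$, then every poset obtained by deleting comparabilities has dimension $O(t)$.
This is optimal and solves a problem of Witkowski.
The lower bound combines Ramsey's theorem with a colored version of the existence theorem for approximately stable committees in social choice theory.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{boxicity} of a graph $G$, introduced by Roberts \cite{Rob69}, is the least $d$ for which $G$ is an intersection graph of axis-parallel boxes in $\mathbb{R}^d$.
Its counterpart in order theory is the \emph{dimension} of a poset $P$, due to Dushnik and Miller \cite{DM41}, which is the least number of linear extensions with intersection $P$.
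The two parameters are closely related \cite{ABC11}, and bounds on one of them usually carry over to the other.

Both are small in the presence of a sparse structure.
Planar graphs have boxicity at most $3$ \cite{Tho86}, and graphs of tree-width $k$ have boxicity at most $k+2$ \cite{CS07}.
For posets of fixed height, the dimension is bounded when the cover graphs have bounded tree-width \cite{JMM+16}, exclude a topological minor \cite{Wal17}, or come from a class with bounded expansion \cite{JMW18}.

A very general bound of this kind uses only a coloring.
A proper vertex coloring is \emph{acyclic} if every cycle receives at least three colors.
Esperet and Joret \cite{EJ13} proved that a graph with an acyclic $k$-coloring, $k\geq 2$, has boxicity at most $k(k-1)$.
Their representation spends two dimensions on the forest induced by each pair of colors.

There are reasons to suspect that this is wasteful.
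A graph with an acyclic $k$-coloring has average degree less than $2k$.
Graphs of tree-width $k$ may need $k+1$ colors, and yet their boxicity is linear in $k$.
Esperet and Wiechert \cite{EW18} showed that boxicity is at most linear in the weak $2$-coloring number, which is an upper bound on the acyclic chromatic number.
In this way, they improved the bound that acyclic colorings had given for $K_t$-minor-free graphs almost quadratically.
Furthermore, the best lower bound that we are able to extract from the literature has order $k\log k$.
It is obtained by coloring the sparse random posets of Erd\H{o}s, Kierstead, and Trotter \cite{EKT91} with a theorem of Alon, McDiarmid, and Reed \cite{AMR91}.
To our knowledge, it has been open whether the bound of Esperet and Joret can be improved by more than a constant factor.
We prove that it cannot.

\begin{thmmain}
\label{thm:main}
For every positive integer\/ $k$, there is a poset of height at most\/ $2$ and dimension at least\/ $k^2/128$ whose cover graph has an acyclic\/ $2k$-coloring and has boxicity at least\/ $k^2/256$.
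\end{thmmain}

Consequently, the maximum boxicity of a graph with an acyclic $k$-coloring is $\Theta(k^2)$, even among bipartite graphs.
A poset of height $2$ has dimension at most linear in the boxicity of its cover graph \cite{ABC11}, so the corresponding maximum dimension is $\Theta(k^2)$ as well.

The proof of Theorem \ref{thm:main} treats linear extensions as voters and minimal elements as candidates.
Jiang, Munagala, and Wang \cite{JMW20} proved that every election with $d$ voters has a committee of $k$ candidates such that no candidate is preferred to the entire committee by more than $O(d/k)$ voters; see also \cite{CLR+25,NSL25}.
We construct a poset in which every realizer yields an election where each committee is overtaken in the eyes of at least $k$ voters.
This leads to $k=O(d/k)$.
Our committees may contain only one candidate of each color, so we need to prove a colored version of their theorem.
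The argument uses compactness, and we give no estimate of the size of the poset.

The second result concerns a setting in which sparsity does give a linear bound.
Deleting comparabilities from a poset $P$ of height $2$ can increase its dimension, and the largest dimension that can be reached in this way is the \emph{hidden dimension} of $P$.
Witkowski \cite{Wit26} studied it for posets whose cover graphs contain no $K_{t,t}$ as a subgraph.
He proved that it is less than $4t$ when $\dim(P)\leq 2$, that it is bounded by some function $c(t)$ when $\dim(P)\leq 3$, and that it is unbounded when $\dim(P)=4$.
He asked \cite[Problem~3]{Wit26} whether $c(t)$ is polynomial or even linear.

\begin{thmmain}
\label{thm:hidden}
Let\/ $t\geq 2$.
If a poset has height at most\/ $2$ and dimension at most\/ $3$, and its cover graph contains no\/ $K_{t,t}$, then its hidden dimension is at most\/ $576t+5$.
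\end{thmmain}

The hidden dimension of such a poset can be as large as $t$ \cite[Remark~5.1]{Wit26}, so $c(t)=\Theta(t)$.
We have not optimized the constants in either theorem.

The strong $2$-coloring number lies between the acyclic chromatic number and the weak $2$-coloring number.
Our construction gives no control over it, and we do not know whether boxicity is at most linear in that parameter.

\section{Preliminaries}

\subsection{Graph terminology and notation}

We write $\setN$ for the set of positive integers and $[k]$ for $\{1,\ldots,k\}$.
Graphs and posets are finite, except for one countable graph in Section \ref{sec:main}.
The set of neighbors of a vertex $v$ is denoted by $N(v)$.

Given a linear order $\prec$ on the vertices of a graph, the \emph{parents} of a vertex $v$ are its neighbors $u$ with $u\prec v$.
We call a proper coloring \emph{parental} if there is an order for which no vertex has two parents of the same color.
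Every parental coloring is acyclic, because the last vertex of a cycle and its two neighbors on that cycle receive three distinct colors.

\subsection{Poset terminology and notation}

A poset $P$ of height at most $2$ is given by a bipartite graph with parts $A$ and $B$, its \emph{cover graph}: the strict comparabilities are $a<b$ for the edges $ab$ with $a\in A$ and $b\in B$.
A family of linear extensions with intersection $P$ is a \emph{realizer} of $P$.
We say that $x$ is \emph{above} $y$ in a linear order $L$ if $x>y$ in $L$.
A linear extension \emph{reverses} an ordered pair $(x,y)$ of incomparable elements if it places $x$ above $y$.
Thus a non-empty family of linear extensions is a realizer exactly when every such pair is reversed by one of its members.

An \emph{alternating cycle} is a cyclically indexed sequence $(x_1,y_1),\ldots,(x_m,y_m)$ of incomparable pairs with $x_i\leq y_{i+1}$ in $P$ for all $i$.

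\begin{lemma}[Trotter, Moore \cite{TM77}]
\label{lem:alt}
If a set of incomparable pairs contains no alternating cycle, then a single linear extension reverses all of them.
\end{lemma}

\subsection{Separating families}

Let $G$ be a bipartite graph with parts $A$ and $B$.
A \emph{separating family} of size $d\geq 1$ for $G$ is a sequence $L_1,\ldots,L_d$ of linear orders on $A\cup B$, with repetitions allowed, such that for any $a\in A$ and $b\in B$,
\begin{itemize}
\item if $a$ and $b$ are adjacent, then $b$ is above $a$ in all the orders,
\item otherwise, $a$ is above $b$ in at least one of them.
\end{itemize}
The following standard observation lets us treat boxicity and dimension together.

\begin{lemma}
\label{lem:separating}
Let\/ $P$ be a poset of height at most\/ $2$ with cover graph\/ $G$.
If\/ $P$ has dimension\/ $d$, then\/ $G$ has a separating family of size\/ $d$.
If\/ $G$ has boxicity\/ $d\geq 1$, then\/ $G$ has a separating family of size\/ $2d$.
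\end{lemma}

\begin{proof}
Every realizer is a separating family.
For the second statement, take a representation by closed boxes and project it on one axis.
Order the vertices from left to right, using left endpoints for $A$ and right endpoints for $B$, and putting vertices of $A$ first in case of a tie.
Then $a\in A$ is above $b\in B$ exactly when the interval of $a$ lies entirely to the right of the interval of $b$.
Doing this for both directions of each axis gives $2d$ orders as required.
\end{proof}

\subsection{Classical tools}

We use the following three results.
\begin{itemize}
\item\emph{Ramsey's theorem:} if the $m$-element subsets of $\setN$ are colored with finitely many colors, then all $m$-element subsets of some infinite set have the same color.
\item\emph{Kakutani's theorem:} if $K$ is a non-empty compact convex set in a Euclidean space and $F$ is a map with closed graph that assigns a non-empty convex set $F(x)\subseteq K$ to each $x\in K$, then $x\in F(x)$ for some $x$.
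\item\emph{Maclaurin's inequality:} for non-negative numbers $y_1,\ldots,y_n$ with mean $y$ and for $s\in[n]$, the mean of $\prod_{i\in S}y_i$ over the $s$-element sets $S\subseteq[n]$ is at most $y^s$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{Overview}

Call a subset of a colored set \emph{rainbow} if no two of its elements have the same color.
Say that an element $x$ \emph{beats} a set $C$ in a linear order $L$ if $x$ is above every element of $C$ in $L$.

In subsection \ref{subsec:construction}, we construct a countable bipartite graph $G$ with a parental coloring that uses $k$ colors on each of its parts $A$ and $B$.
Suppose that $G$ has a separating family of size $d$.
We will find non-empty finite sets $X_1,\ldots,X_k$, one in each color class of $A$, with the following property:
\begin{enumerate}[label={\upshape(A)}]
\item For every rainbow set $C\subseteq A$ and every $i\in[k]$, some element of $X_i$ beats $C$ in at least $k$ of the orders.
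\end{enumerate}
This is done in subsection \ref{subsec:challengers}, where each color of $B$ contributes a different order.
In subsection \ref{subsec:committees}, we prove a statement that holds for arbitrary linear orders on a finite set:
\begin{enumerate}[label={\upshape(B)}]
\item There are a rainbow set $C\subseteq X_1\cup\cdots\cup X_k$ and $i\in[k]$ such that every element of $X_i$ beats $C$ in at most $128d/k$ of the orders.
\end{enumerate}
Together, they give $d\geq k^2/128$.
Finiteness is essential in (B), because in an infinite set every finite subset might be beaten in all the orders at once.

\subsection{Construction}
\label{subsec:construction}

Fix $k\in\setN$.
We define finite graphs $G_0,G_1,\ldots$ whose vertices are distributed among $2k$ color classes $A_1,\ldots,A_k,B_1,\ldots,B_k$.
We write $A=A_1\cup\cdots\cup A_k$ and $B=B_1\cup\cdots\cup B_k$.
The graph $G_0$ has no vertices.
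To obtain $G_{n+1}$ from $G_n$, we add
\begin{itemize}
\item a new vertex of $A_i$ with neighborhood $C$, for every $i\in[k]$ and every rainbow set $C\subseteq B\cap V(G_n)$,
\item a new vertex of $B_j$ with neighborhood $C$, for every $j\in[k]$ and every rainbow set $C\subseteq A\cap V(G_n)$.
\end{itemize}
The empty set counts as rainbow.
Let $G$ be the union of all the graphs $G_n$.

Order the vertices by the step in which they are added, breaking ties arbitrarily.
The set of parents of a vertex is then the rainbow set for which it was created.
Hence the coloring of each $G_n$ is parental, and in particular it is acyclic.
Every rainbow subset of one part of $G$ is the set of parents of infinitely many vertices in each color class of the other part, since it receives new such vertices at every sufficiently late step.

\begin{lemma}
\label{lem:compact}
If every\/ $G_n$ has a separating family of size\/ $d$, then so does\/ $G$.
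\end{lemma}

\begin{proof}
Each $G_n$ has finitely many separating families of size $d$.
It is an induced subgraph of $G_{n+1}$, so a separating family for $G_{n+1}$ restricts to one for $G_n$.
By K\H{o}nig's infinity lemma, we can choose a family for every $n$ so that each extends the previous one.
Their union is a separating family for $G$.
\end{proof}

\subsection{Finitely many challengers}
\label{subsec:challengers}

Throughout this subsection, $L_1,\ldots,L_d$ is a separating family for $G$.
We write $x>_\ell y$ when $x$ is above $y$ in $L_\ell$.
Orders are always counted by their indices.

\begin{lemma}
\label{lem:ramsey}
Let\/ $i\in[k]$, and let\/ $C_1,C_2,\ldots$ be rainbow subsets of\/ $A$.
There is\/ $a\in A_i$ such that for infinitely many\/ $m$, the vertex\/ $a$ beats\/ $C_m$ in at least\/ $k$ of the orders.
\end{lemma}

\begin{proof}
For $j\in[k]$ and $n\in\setN$, choose a vertex $b_j(n)\in B_j$ with set of parents $C_n$, so that all these vertices are distinct.
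For any positive integers $n_1<\cdots<n_k$, choose a vertex $a(n_1,\ldots,n_k)\in A_i$ with set of parents $\{b_1(n_1),\ldots,b_k(n_k)\}$.
Different tuples give different vertices.

We color each $2k$-element set of positive integers
\begin{equation}
\label{eq:tuple}
n_1<m_1<n_2<m_2<\cdots<n_k<m_k
\end{equation}
with a vector $(\ell_1,\ldots,\ell_k)\in\{0,\ldots,d\}^k$.
If $a(n_1,\ldots,n_k)$ is adjacent to $b_j(m_j)$, then $\ell_j=0$.
Otherwise, $\ell_j$ is the least index such that
\begin{equation}
\label{eq:reverse}
a(n_1,\ldots,n_k)>_{\ell_j}b_j(m_j).
\end{equation}
By Ramsey's theorem, there is an infinite set $M\subseteq\setN$ on which this coloring is constant.
From now on, $(\ell_1,\ldots,\ell_k)$ denotes its value on $M$.

Fix elements $x_1<y_1<z_1<x_2<y_2<z_2<\cdots<x_k<y_k<z_k$ of $M$.
Let $a=a(x_1,\ldots,x_k)$, and for $j\in[k]$, let
\begin{equation*}
a_j=a(x_1,\ldots,x_{j-1},y_j,x_{j+1},\ldots,x_k).
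\end{equation*}

First, we show that $\ell_j\neq 0$ for every $j$.
Suppose $\ell_j=0$.
Taking $m_h=z_h$ for all $h$ in \eqref{eq:tuple}, we see that both $a$ and $a_j$ are adjacent to $b_j(z_j)$.
The vertex $b_j(z_j)$ is not a parent of either of them, so both of them are its parents.
Thus $C_{z_j}$ contains two vertices of $A_i$, although it is rainbow.
This contradiction shows that \eqref{eq:reverse} holds for every $j$ and every tuple \eqref{eq:tuple} from $M$.

Next, we show that $\ell_1,\ldots,\ell_k$ are distinct.
Let $j\neq j'$.
Apply \eqref{eq:reverse} to the tuple defining $a_{j'}$, with $m_j=y_j$ and with $m_h=z_h$ for $h\neq j$.
Since $b_j(y_j)$ is adjacent to $a_j$, we obtain
\begin{equation*}
a_{j'}>_{\ell_j}b_j(y_j)>_{\ell_j}a_j.
\end{equation*}
Exchanging $j$ and $j'$ gives $a_j>_{\ell_{j'}}a_{j'}$.
Hence $\ell_j\neq\ell_{j'}$.

Finally, let $m\in M$ with $m>z_k$, and let $j\in[k]$.
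Applying \eqref{eq:reverse} with $n_h=x_h$ and $m_h=y_h$ for all $h$ gives $a>_{\ell_j}b_j(y_j)$.
Now take a tuple \eqref{eq:tuple} from $M$ with $(n_h,m_h)=(x_h,y_h)$ for $h<j$, with $(n_j,m_j)=(y_j,m)$, and with all further entries greater than $m$.
The vertex $a'=a(n_1,\ldots,n_k)$ is adjacent to $b_j(y_j)$, so
\begin{equation*}
a>_{\ell_j}b_j(y_j)>_{\ell_j}a'>_{\ell_j}b_j(m).
\end{equation*}
The vertex $b_j(m)$ is adjacent to every element of $C_m$, and therefore it is above all of them.
We conclude that $a$ beats $C_m$ in each of the $k$ orders $L_{\ell_1},\ldots,L_{\ell_k}$.
\end{proof}

\begin{corollary}
\label{cor:finite}
For every\/ $i\in[k]$, there is a non-empty finite set\/ $X_i\subseteq A_i$ such that for every rainbow set\/ $C\subseteq A$, some element of\/ $X_i$ beats\/ $C$ in at least\/ $k$ of the orders.
\end{corollary}

\begin{proof}
Enumerate $A_i$ as $v_1,v_2,\ldots$\,.
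If the statement fails, then for every $m$, there is a rainbow set $C_m\subseteq A$ that none of $v_1,\ldots,v_m$ beats in $k$ or more orders.
A vertex $v_n$ can then beat $C_m$ in that many orders only when $m<n$.
This contradicts Lemma \ref{lem:ramsey}.
\end{proof}

\subsection{Rainbow committees}
\label{subsec:committees}

This subsection makes no use of the graph.
Let $X_1,\ldots,X_k$ be disjoint non-empty finite sets, regarded as color classes, and let $L_1,\ldots,L_d$ be any linear orders on their union.
For $i\in[k]$, a subset $C$ of the union, and $\Lambda\subseteq[d]$, let
\begin{equation*}
\beta_i(C,\Lambda)=\max_{x\in X_i}\bigl|\{\ell\in\Lambda\colon x\text{ beats }C\text{ in }L_\ell\}\bigr|.
\end{equation*}

We follow the plan of Jiang, Munagala, and Wang \cite{JMW20}: a committee sampled from a suitable distribution satisfies a constant fraction of the voters, and the remaining voters are served by committees of geometrically decreasing sizes.
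Scoring candidates by their quantiles, and obtaining the distribution as an equilibrium, are also familiar in this context \cite{CLR+25,NSL25}.
Here we need one distribution for each color, and the resulting guarantee holds on average over the colors.

\begin{lemma}
\label{lem:round}
Let\/ $I\subseteq[k]$, let\/ $\Lambda\subseteq[d]$, and let\/ $s$ be an integer with\/ $1\leq s\leq|I|$.
There are a rainbow set\/ $C\subseteq\bigcup_{i\in I}X_i$ of size\/ $s$ and a set\/ $\Lambda'\subseteq\Lambda$ such that
\begin{equation*}
|\Lambda'|\leq\frac{|\Lambda|}{e}\qquad\text{and}\qquad\sum_{i\in I}\beta_i(C,\Lambda\setminus\Lambda')\leq\frac{2|I||\Lambda|}{s}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $X=\bigcup_{i\in I}X_i$, and let $w(p)=\max\{0,2-sp\}$ for $p\geq 0$.
Let $K$ be the set of tuples $(\mu_i)_{i\in I}$ in which $\mu_i$ is a probability distribution on $X_i$.
Each such tuple determines a distribution $\mu=\frac{1}{|I|}\sum_{i\in I}\mu_i$ on $X$ and, for $x\in X$, the numbers
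\begin{equation*}
p_\ell(x)=\mu\bigl(\{y\in X\colon y\geq_\ell x\}\bigr)\quad(\ell\in\Lambda),\qquad f(x)=\sum_{\ell\in\Lambda}w(p_\ell(x)).
\end{equation*}
Assign to the tuple the set of all $(\nu_i)_{i\in I}\in K$ such that each $\nu_i$ is supported on the maximizers of $f$ in $X_i$.
This set is non-empty and convex.
The assignment has closed graph, because the values of $f$ depend continuously on the tuple.
By Kakutani's theorem, we can fix a tuple in which every $\mu_i$ is supported on the maximizers of $f$ in $X_i$.

Let $\ell\in\Lambda$.
If $X$ is listed from top to bottom in $L_\ell$, then the numbers $p_\ell(x)$ are the successive partial sums of the numbers $\mu(x)$.
Since $w$ is non-increasing and non-negative,
\begin{equation*}
\sum_{x\in X}\mu(x)\,w(p_\ell(x))\leq\int_0^\infty w(p)\,dp=\frac{2}{s}.
\end{equation*}
Summing over $\ell$ and using the choice of the tuple, we obtain
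\begin{equation}
\label{eq:equilibrium}
\sum_{i\in I}\max_{x\in X_i}f(x)=|I|\sum_{x\in X}\mu(x)f(x)\leq\frac{2|I||\Lambda|}{s}.
\end{equation}

For $\ell\in\Lambda$, let $h_\ell$ be the highest element of $X$ in $L_\ell$ with $p_\ell(h_\ell)\geq 1/s$.
It exists, because $p_\ell$ equals $1$ at the lowest element.
Choose an $s$-element set $S\subseteq I$ uniformly at random, and form $C$ by sampling one element from $\mu_i$ independently for each $i\in S$.
Let $\Lambda'$ consist of those $\ell\in\Lambda$ for which $C$ contains no element $y\geq_\ell h_\ell$.

For fixed $\ell$, the numbers $q_i=\mu_i(\{y\in X_i\colon y\geq_\ell h_\ell\})$ with $i\in I$ have mean $p_\ell(h_\ell)\geq 1/s$.
The probability that $\ell\in\Lambda'$ is the mean of $\prod_{i\in S}(1-q_i)$ over all choices of $S$.
By Maclaurin's inequality, it is at most $(1-1/s)^s\leq 1/e$.
Hence we can fix an outcome with $|\Lambda'|\leq|\Lambda|/e$.

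If $x\in X$ beats $C$ in $L_\ell$ and $\ell\in\Lambda\setminus\Lambda'$, then $x>_\ell h_\ell$.
This implies $p_\ell(x)<1/s$ and thus $w(p_\ell(x))\geq 1$.
It follows that $\beta_i(C,\Lambda\setminus\Lambda')\leq\max_{x\in X_i}f(x)$ for every $i\in I$, and \eqref{eq:equilibrium} completes the proof.
\end{proof}

\begin{lemma}
\label{lem:committee}
There are a rainbow set\/ $C\subseteq X_1\cup\cdots\cup X_k$ and\/ $i\in[k]$ with\/ $\beta_i(C,[d])\leq 128d/k$.
\end{lemma}

\begin{proof}
The statement is trivial for $k<4$.
Otherwise, let $r\geq 0$ be the integer with $k/8<2^r\leq k/4$.
Let $I_0=[k]$ and $\Lambda_0=[d]$.
For $t=0,\ldots,r$, apply Lemma \ref{lem:round} to $I_t$, $\Lambda_t$, and $s=2^{r-t}$.
Let $C_t$ and $\Lambda_{t+1}$ be the resulting sets $C$ and $\Lambda'$, and let $I_{t+1}$ be obtained from $I_t$ by removing the colors that occur in $C_t$.
Fewer than $2^{r+1}\leq k/2$ colors are removed in total.
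Thus all the applications are legitimate, and $|I_{r+1}|\geq k/2$.
The set $C=C_0\cup\cdots\cup C_r$ is rainbow.

We have $|\Lambda_t|\leq de^{-t}$ and $I_{r+1}\subseteq I_t$ for every $t$.
Therefore,
\begin{equation*}
\sum_{i\in I_{r+1}}\sum_{t=0}^r\beta_i(C_t,\Lambda_t\setminus\Lambda_{t+1})\leq\sum_{t=0}^r\frac{2kde^{-t}}{2^{r-t}}\leq\frac{2kd}{2^r}\cdot\frac{1}{1-2/e}\leq\frac{7.6\,kd}{2^r}.
\end{equation*}
For some $i\in I_{r+1}$, the inner sum is at most $15.2\,d/2^r$.
An element that beats $C$ in an order also beats every $C_t$ in that order, so
\begin{equation*}
\beta_i(C,[d])\leq|\Lambda_{r+1}|+\sum_{t=0}^r\beta_i(C_t,\Lambda_t\setminus\Lambda_{t+1})\leq\frac{d}{2^{r+1}}+\frac{15.2\,d}{2^r}\leq\frac{16d}{2^r}\leq\frac{128d}{k}.\qedhere
\end{equation*}
\end{proof}

\subsection{Summary}

Suppose that every $G_n$ has a separating family of size $d$.
By Lemma \ref{lem:compact}, so does $G$.
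Take the sets $X_1,\ldots,X_k$ from Corollary \ref{cor:finite}, and apply Lemma \ref{lem:committee} to the restrictions of the $d$ orders to their union.
The resulting set $C$ and color $i$ satisfy
\begin{equation*}
k\leq\beta_i(C,[d])\leq\frac{128d}{k},
\end{equation*}
so $d\geq k^2/128$.
A separating family can be enlarged by repeating an order.
Hence there is $n\geq 1$ such that every separating family for $G_n$ has size at least $k^2/128$.
We may assume that $G_n$ is not complete, as this holds for all large $n$.
By Lemma \ref{lem:separating}, the poset given by $G_n$ has dimension at least $k^2/128$, and $G_n$ has boxicity at least $k^2/256$.
Since $G_n$ has an acyclic $2k$-coloring, Theorem \ref{thm:main} follows.

\section{Proof of Theorem \ref{thm:hidden}}

\subsection{Deleted comparabilities}

The colorings in Section \ref{sec:main} are parental, so a parental coloring with $c$ colors does not guarantee dimension $o(c^2)$.
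It does, however, limit to $O(c)$ the increase in dimension caused by deleting comparabilities.
As in \cite{JMM+16,Wal17}, we classify incomparable pairs by signatures read from a coloring, and we show that no class contains an alternating cycle.

\begin{lemma}
\label{lem:host}
If\/ $P$ has height at most\/ $2$ and its cover graph has a parental coloring with\/ $c$ colors, then the hidden dimension of\/ $P$ is at most\/ $\dim(P)+2c$.
\end{lemma}

\begin{proof}
Let $G$ be the cover graph of $P$, with parts $A$ and $B$, and let $\prec$ be an order witnessing that its coloring is parental.
Let $P'$ be obtained by deleting some edges of $G$.
A realizer of $P$ consists of linear extensions of $P'$.
They reverse all incomparable pairs of $P'$ except the pairs $(a,b)\in A\times B$ for which $ab$ has been deleted.
The \emph{signature} of such a pair records the part and the color of whichever of $a$ and $b$ is earlier in $\prec$.
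There are at most $2c$ signatures.
By Lemma \ref{lem:alt}, it suffices to exclude an alternating cycle $(a_1,b_1),\ldots,(a_m,b_m)$ of $P'$ whose pairs have a common signature.

In such a cycle, each edge $a_ib_i$ has been deleted and each edge $a_ib_{i+1}$ has been kept.
In particular, $b_i\neq b_{i+1}$ and $a_i\neq a_{i+1}$.
Suppose that the earlier vertices belong to $B$.
Then $b_i$ is a parent of $a_i$, and $b_{i+1}$ is another neighbor of $a_i$ with the same color as $b_i$.
It cannot be a parent of $a_i$, so $b_i\prec a_i\prec b_{i+1}$.
This cannot hold for all $i$ around the cycle.
If the earlier vertices belong to $A$, then the same reasoning at $b_{i+1}$ gives $a_{i+1}\prec b_{i+1}\prec a_i$ for all $i$, which is also impossible.
\end{proof}

\subsection{Cones}

For the rest of this section, let $P$ satisfy the assumptions of Theorem \ref{thm:hidden}.
Let $G$ be its cover graph, with parts $A$ and $B$, and let $L_1,L_2,L_3$ be a realizer of $P$.
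We use cones of the kind that occur in Schnyder's characterization of planar graphs \cite{Sch89}.
For $a\in A$ and $i\in[3]$, the \emph{cone} $D_i(a)$ is the set of all $a'\in A$ with $a'\leq a$ in both orders other than $L_i$.
Cones have two useful properties:
\begin{enumerate}[label={\upshape(C\arabic*)}]
\item\label{item:cover} of any two elements of $A$, one belongs to a cone of the other;
\item\label{item:initial} if $b\in N(a)$, then $N(b)\cap D_i(a)$ is an initial segment of $D_i(a)$ with respect to $L_i$.
\end{enumerate}
The first holds because one of the two elements is lower in at least two orders.
For the second, observe that every element of $D_i(a)$ is below $b$ in the orders other than $L_i$, so it is adjacent to $b$ exactly when it is below $b$ in $L_i$.

A bound of the following form is due to Chalermsook, Orgo, and Zarsav \cite{COZ25}.
We include a short proof.

\begin{lemma}
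\label{lem:edges}
For every\/ $W\subseteq V(G)$, the subgraph of\/ $G$ induced on\/ $W$ has at most\/ $6t|W|$ edges.
\end{lemma}

\begin{proof}
The assumptions on $P$ are inherited by induced subposets, so we can assume $W=V(G)$.
Call an edge $ab$ with $a\in A$ and $b\in B$ \emph{heavy} if $|N(b)\cap D_i(a)|\geq t$ for some $i$, and call it \emph{light} otherwise.

Fix $a$ and $i$.
By \ref{item:initial}, every $b\in N(a)$ with $|N(b)\cap D_i(a)|\geq t$ is adjacent to the $t$ lowest elements of $D_i(a)$ in $L_i$.
Since $G$ contains no $K_{t,t}$, there are fewer than $t$ such vertices $b$.
Thus $a$ is incident to fewer than $3t$ heavy edges.

Now fix $b$, and suppose that it is joined by light edges to $m\geq 1$ vertices.
Each of them has at most $3(t-1)$ elements of $N(b)$ in its three cones.
By \ref{item:cover}, we have $\binom{m}{2}\leq 3(t-1)m$, which gives $m\leq 6t$.
The total number of edges is therefore at most $3t|A|+6t|B|$.
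\end{proof}

For $W\subseteq V(G)$ and $r\in\setN$, let $J_r(W)$ be the graph on $W$ in which two distinct vertices are adjacent if they have a common neighbor $v$ in $G$ with $|N(v)\cap W|\leq r$.
The vertex $v$ does not have to belong to $W$.

\begin{lemma}
\label{lem:pairs}
The graph\/ $J_r(W)$ has at most\/ $3r|W|$ edges.
\end{lemma}

\begin{proof}
Every edge of $J_r(W)$ lies within $A$ or within $B$.
Consider an edge $aa'$ within $A$, witnessed by a vertex $b$.
By \ref{item:cover}, we can assume that $a'\in D_i(a)$ for some $i$.
By \ref{item:initial}, the set $N(b)\cap D_i(a)\cap W$ is an initial segment of $D_i(a)\cap W$ in $L_i$.
It contains $a'$ and has size at most $r$.
Hence there are at most $r$ possibilities for $a'$ once $a$ and $i$ are given, and there are at most $3r|A\cap W|$ edges within $A$.
Reversing the three orders exchanges the roles of $A$ and $B$ and gives the bound $3r|B\cap W|$ for the remaining edges.
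\end{proof}

\subsection{Summary}

We construct an order $\prec$ on $V(G)$ from its last vertex to its first, in the manner used for bounding arrangeability \cite{CS93}.
Let $r=24t$, and let $W$ be the set of vertices that have not been placed yet.
By Lemmas \ref{lem:edges} and \ref{lem:pairs}, the subgraph of $G$ induced on $W$ has average degree at most $12t$, and $J_r(W)$ has average degree at most $144t$.
In each of these two graphs, fewer than half of the vertices have degree greater than twice the respective bound.
Thus some $u\in W$ has at most $r$ neighbors in $W$ in the graph $G$ and at most $288t$ neighbors in $J_r(W)$.
Place $u$ last among the vertices of $W$, let $R(u)$ be its set of neighbors in $J_r(W)$, and continue with $W\setminus\{u\}$.

Now color the vertices from first to last with $288t+1$ colors, giving each vertex $u$ a color that does not occur on $R(u)$.
Suppose that $u'\prec u$ are two parents of a vertex $v$, and let $W$ be the set from which $u$ was chosen.
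This set is contained in the one from which $v$ was chosen, so $|N(v)\cap W|\leq r$.
It follows that $u'\in R(u)$, and hence $u$ and $u'$ have different colors.

Using disjoint copies of the set of colors on $A$ and on $B$ makes the coloring proper and therefore parental.
Each color now occurs in only one part, so the proof of Lemma \ref{lem:host} uses at most $2(288t+1)$ signatures.
The hidden dimension of $P$ is thus at most $3+2(288t+1)=576t+5$, which proves Theorem \ref{thm:hidden}.

\begin{thebibliography}{99}

\bibitem{ABC11}
A.~Adiga, D.~Bhowmick, and L.~S. Chandran, Boxicity and poset dimension, \emph{SIAM J. Discrete Math.} 25, 1687--1698, 2011.

\bibitem{AMR91}
N.~Alon, C.~McDiarmid, and B.~Reed, Acyclic coloring of graphs, \emph{Random Struct. Algorithms} 2, 277--288, 1991.

\bibitem{COZ25}
P.~Chalermsook, L.~Orgo, and M.~Zarsav, On geometric bipartite graphs with asymptotically smallest Zarankiewicz numbers, in: \emph{Graph Drawing and Network Visualization (GD 2025)}.

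\bibitem{CS07}
L.~S. Chandran and N.~Sivadasan, Boxicity and treewidth, \emph{J. Comb. Theory Ser.~B} 97, 733--744, 2007.

\bibitem{CLR+25}
M.~Charikar, A.~Lassota, P.~Ramakrishnan, A.~Vetta, and K.~Wang, Six candidates suffice to win a voter majority, in: \emph{57th ACM Symposium on Theory of Computing (STOC 2025)}.

\bibitem{CS93}
G.~Chen and R.~H. Schelp, Graphs with linearly bounded Ramsey numbers, \emph{J. Comb. Theory Ser.~B} 57, 138--149, 1993.

\bibitem{DM41}
B.~Dushnik and E.~W. Miller, Partially ordered sets, \emph{Amer. J. Math.} 63, 600--610, 1941.

\bibitem{EKT91}
P.~Erd\H{o}s, H.~A. Kierstead, and W.~T. Trotter, The dimension of random ordered sets, \emph{Random Struct. Algorithms} 2, 253--275, 1991.

\bibitem{EJ13}
L.~Esperet and G.~Joret, Boxicity of graphs on surfaces, \emph{Graphs Combin.} 29, 417--427, 2013.

\bibitem{EW18}
L.~Esperet and V.~Wiechert, Boxicity, poset dimension, and excluded minors, \emph{Electron. J. Combin.} 25(4), P4.51, 2018.

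\bibitem{JMW20}
Z.~Jiang, K.~Munagala, and K.~Wang, Approximately stable committee selection, in: \emph{52nd ACM Symposium on Theory of Computing (STOC 2020)}, 463--472.

\bibitem{JMM+16}
G.~Joret, P.~Micek, K.~G. Milans, W.~T. Trotter, B.~Walczak, and R.~Wang, Tree-width and dimension, \emph{Combinatorica} 36, 431--450, 2016.

\bibitem{JMW18}
G.~Joret, P.~Micek, and V.~Wiechert, Sparsity and dimension, \emph{Combinatorica} 38, 1129--1148, 2018.

\bibitem{NSL25}
T.~Nguyen, H.~Song, and Y.-S. Lin, A few good choices, preprint, 2025.

\bibitem{Rob69}
F.~S. Roberts, On the boxicity and cubicity of a graph, in: \emph{Recent Progress in Combinatorics}, 301--310, Academic Press, 1969.

\bibitem{Sch89}
W.~Schnyder, Planar graphs and poset dimension, \emph{Order} 5, 323--343, 1989.

\bibitem{Tho86}
C.~Thomassen, Interval representations of planar graphs, \emph{J. Comb. Theory Ser.~B} 40, 9--20, 1986.

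\bibitem{TM77}
W.~T. Trotter and J.~I. Moore, The dimension of planar posets, \emph{J. Comb. Theory Ser.~B} 22, 54--67, 1977.

\bibitem{Wal17}
B.~Walczak, Minors and dimension, \emph{J. Comb. Theory Ser.~B} 122, 668--689, 2017.

\bibitem{Wit26}
M.~Witkowski, Locally sparse, globally complex: hidden dimension in height-two posets, arXiv:2612.49316.

\end{thebibliography}

\end{document}
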